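\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\defe}{\operatorname{dist}(E,\mathfrak E)}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[On maximizers of Fourier norms]{On maximizers of Fourier norms \\ of indicator functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do ellipsoids maximize the $L^q$ norm of $\widehat{\one_E}$ among sets $E\subset\R^d$ of given measure? An affirmative answer was known for $q$ near the even integers $4,6,8,\dots$. We prove that they do, uniquely and with quadratic stability, for every $q\ge4$ when $d=1$, and for every sufficiently large $q$ in each dimension. In each dimension $d\ge2$ the answer is negative for $q>2$ close to $2$, where cubes outperform ellipsoids.
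\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Write $\widehat f(\xi)=\int_{\R^d}e^{-2\pi ix\cdot\xi}f(x)\,dx$. Let $q\in(2,\infty)$ and $q'=q/(q-1)$. By theorems of Beckner \cite{beckner} and Lieb \cite{lieb}, the ratio $\norm{\widehat f}_q/\norm f_{q'}$ is largest precisely for Gaussians. Christ \cite{christ} restricted the competition to indicator functions, and studied the affine-invariant functional
\[ \Phi_q(E)=|E|^{-1/q'}\norm{\widehat{\one_E}}_q,\qquad 0<|E|<\infty. \]
He proved that maximizers exist, and asked whether ellipsoids are maximizers for every $q\in(2,\infty)$.

For even $q$ the norm is a convolution integral. Rearrangement then shows that ellipsoids are maximizers, and uniqueness for $q\ge4$ comes from work of Burchard \cite{burchard}. The main theorem of \cite{christ} (Theorem~2.6 there) extends both facts, with a quadratic stability estimate, to an unspecified neighborhood of each even integer $q\ge4$. For large $q$, Theorem~2.7 of \cite{christ} gives local maximality. Maldague \cite{maldague} treated functions satisfying $|f|\le\one_E$, again for $q$ near even integers. To our knowledge the maximizers had not been identified for any other exponent, and no counterexample was known. For the related extension inequality on $S^2$, Tang and Xu \cite{tangxu} have recently passed from even exponents to all $q>4$ by a second variation argument, different from the method below.

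Here we close the gaps between consecutive even integers: all of them for $d=1$, and all but finitely many for $d\ge2$. We also answer Christ's question in the negative for every $d\ge2$.

The affirmative results rest on one observation. If $q$ lies between even integers $n,n'$, then $\alpha|z|^n+\beta|z|^{n'}-|z|^q$ is convex for suitable $\alpha,\beta\ge0$. The deficit at $q$ is therefore at least a combination of the deficits at $n$ and $n'$, up to an error that is \emph{linear} in the perturbation of the ball. Sufficiently strong stability estimates for even exponents absorb that error. The negative result comes from a formula for the entropy of the Fourier transform of a ball.

\section{Results}

\subsection{Some notation}
By affine invariance we assume that all sets $E$ are measurable with $|E|=1$, unless otherwise stated. Let $B$ be the ball of measure $1$ centered at $0$, let $R$ be its radius, and put $b=\widehat{\one_B}$. Define
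\[ I_q(E)=\int_{\R^d}|\widehat{\one_E}|^q,\qquad M(q)=I_q(B),\qquad D_q(E)=M(q)-I_q(E). \]
As in \cite{christ}, $\defe$ is the infimum of $|E\triangle\mathcal E|$ over ellipsoids $\mathcal E$ of measure $1$. It vanishes only when $E$ is an ellipsoid, up to a null set.

We write $\tilde g(x)=g(-x)$, $g^{*j}$ for a $j$-fold convolution, and $g^\star$ for the symmetric nonincreasing rearrangement. A radial function is identified with its profile. Constants $c,C>0$ depend only on $d$ unless otherwise indicated.

\subsection{Large exponents}
\begin{theorem}\label{thm:large}
Let $d\ge2$. There exist $Q<\infty$ and $c>0$, depending only on $d$, such that for all real $q\ge Q$ and all $E$,
\[ I_q(E)\le\big(1-c\defe^2\big)M(q). \]
In particular, for $q\ge Q$ the maximizers of $\Phi_q$ are exactly the ellipsoids.
\end{theorem}

\subsection{Dimension one}
\begin{theorem}\label{thm:one}
Let $d=1$. There is an absolute constant $c>0$ such that for all real $q\ge4$ and all $E$,
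\[ I_q(E)\le\big(1-cq^{-2}\defe^2\big)\int_\R\Big|\frac{\sin\pi\xi}{\pi\xi}\Big|^q\,d\xi. \]
In particular, for $q\ge4$ the maximizers of $\Phi_q$ are exactly the intervals.
\end{theorem}

\subsection{Exponents close to $2$}
\begin{theorem}\label{thm:cube}
For each $d\ge2$ there exists $\varepsilon>0$ such that
\[ \Phi_q([0,1]^d)>\Phi_q(B)\quad\text{for all } q\in(2,2+\varepsilon). \]
For these exponents no maximizer of $\Phi_q$ is an ellipsoid.
\end{theorem}

This follows from a comparison of the entropies
\[ H(E)=-\int|\widehat{\one_E}|^2\log|\widehat{\one_E}|^2. \]
The extremal problem for $H$ is raised in \cite[\S2.9]{christ}. Let $\gamma$ be Euler's constant.

\begin{proposition}\label{prop:entropy}
For all $d\ge2$,
\[ H([0,1]^d)=2(1-\gamma)d<0.846\,d<\tfrac{33}{38}\,d<H(B). \]
\end{proposition}

\subsection{Remaining cases}
We have not settled the range $2<q<4$ for $d=1$; there only the neighborhood of $4$ obtained in \cite{christ} is known. For $d\ge2$ we do not compute $Q$, we do not locate the transition between Theorems~\ref{thm:large} and~\ref{thm:cube}, and we do not claim that cubes are maximizers.

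\section{Preliminaries}

\subsection{Quoted results}
The Brascamp--Lieb--Luttinger inequality \cite{bll} gives, for nonnegative $g_i\in L^1\cap L^\infty$,
\begin{equation}\label{eq:bll}
g_1*\cdots*g_k(0)\le g_1^\star*\cdots*g_k^\star(0).
\end{equation}
Thus $D_n\ge0$ for even $n$. Pr\'ekopa's theorem \cite{prekopa} states that marginals, and hence convolutions, of log-concave functions are log-concave. From \cite[Theorem~2.6]{christ} we use only the case $q=8$, and only in \S\ref{sec:large}:
\begin{equation}\label{eq:christ}
D_8(E)\ge c\defe^2 .
\end{equation}

\subsection{The first variation}
Throughout,
\[ f=\one_E-\one_B,\qquad y(x)=\min\big(1,\big||x|-R\big|\big),\qquad \Delta=\Delta(E)=\int|f|\,y. \]
For even $n\ge4$ let $K_n=\one_B^{*(n-1)}$, the first variation kernel of \cite{christ}. It is continuous, radial and log-concave, hence radially nonincreasing. Since $\int f=0$,
\begin{equation}\label{eq:sign}
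-\int K_nf=\int|K_n-K_n(R)|\,|f|.
\end{equation}
Taylor's theorem, the bound $|\widehat f|\le\norm f_1$, and Plancherel's theorem give
\begin{equation}\label{eq:taylor}
I_n(E)=M(n)+n\int K_nf+O_n(\norm f_1^2),
\end{equation}
and this holds for all sets with $|E|\le2$.

\begin{lemma}\label{lem:K}
For even $n\ge4$,
\[ K_n(0)\ge\int_BK_n=M(n),\qquad K_n(R)=\tfrac{n-1}{n}M(n). \]
Moreover $|K_n-K_n(R)|\ge c_ny$ for some $c_n>0$ depending on $n,d$.
\end{lemma}

\begin{proof}
The first assertion follows from monotonicity and Plancherel's theorem. For the second, differentiate $I_n(sB)=s^{d(n-1)}M(n)$ at $s=1$ using \eqref{eq:taylor}. Thus $0<K_n(R)<K_n(0)$, and the last assertion follows from the concavity of $\log K_n$.
\end{proof}

\subsection{Comparison with even exponents}
\begin{lemma}\label{lem:convex}
Let $4\le n<n'$ be even, $\theta\in[0,1]$, $q=(1-\theta)n+\theta n'$, and $s>0$. Put
\[ \alpha=\frac{q(q-1)}{n(n-1)}(1-\theta)s^\theta,\qquad \beta=\frac{q(q-1)}{n'(n'-1)}\,\theta s^{\theta-1}, \]
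and $\Psi(x)=\alpha x^n+\beta x^{n'}-x^q$ for $x\ge0$. Then $\Psi'\ge0$, and for every $E$,
\begin{equation}\label{eq:convex}
D_q(E)\ge\alpha D_n(E)+\beta D_{n'}(E)+\int\Psi'(|b|)\sgn(b)\,\Re\widehat f.
\end{equation}
\end{lemma}

\begin{proof}
With $w=x^{n'-n}$,
\begin{equation}\label{eq:Psi}
\Psi''(x)=q(q-1)x^{n-2}\big((1-\theta)s^\theta+\theta s^{\theta-1}w-w^\theta\big).
\end{equation}
This is nonnegative by the arithmetic--geometric mean inequality. Since $\Psi'(0)=0$, we have $\Psi'\ge0$, and $z\mapsto\Psi(|z|)$ is convex on $\mathbb C$. As $b$ is real,
\[ \Psi(|b+\widehat f|)\ge\Psi(|b|)+\Psi'(|b|)\sgn(b)\Re\widehat f. \]
Integrate and rearrange.
\end{proof}

\section{Large exponents}\label{sec:large}

In this section $d\ge2$. We have $b(\xi)=1-c|\xi|^2+O(|\xi|^4)$ near $0$, $|b|<1$ away from $0$, and $b(\xi)=O(|\xi|^{-(d+1)/2})$. Hence for large $p$,
\begin{equation}\label{eq:laplace}
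cp^{-d/2}\le M(p)\le\int(1+|\xi|)|b|^p\le Cp^{-d/2}.
\end{equation}

\subsection{Stability uniformly in the exponent}
\begin{proposition}\label{prop:uniform}
For all sufficiently large integers $j$ and all $E$,
\[ D_{4j}(E)\ge cj^{-d/2}D_8(E). \]
\end{proposition}

\begin{proof}
Let $g=\one_E*\one_E*\tilde\one_E*\tilde\one_E$, $h=g^\star$, and $g_0=\one_B^{*4}$. Each has integral $1$, and $g_0$ is supported in $\{|x|\le4R\}$. Put $T=5R$ and
\[ \sigma(t)=\int_{|x|\le t}(g_0-h),\qquad V=\int_0^Tt\,\sigma(t)\,dt. \]
By \eqref{eq:bll}, $\int_Ag\le\int_{|x|\le t}g_0$ whenever $|A|=|\{|x|\le t\}|$. Thus $0\le\sigma\le1$. For $t\ge4R$, $\sigma(t)=\int_{|x|>t}h$ is nonincreasing, so $\sigma(T)\le CV$. For continuous $\phi$ of bounded variation, integration by parts gives
\begin{equation}\label{eq:parts}
\int\phi(|x|)(g_0-h)\,dx=-\int_0^\infty\sigma\,d\phi.
\end{equation}
Since $|\xi|^2b^4$ is integrable, $g_0$ is a radial $C^2$ function, and $|g_0'(t)|\le Ct$. Therefore
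\begin{equation}\label{eq:D8V}
D_8(E)=\norm{g_0}_2^2-\norm h_2^2\le2\int g_0(g_0-h)\le CV.
\end{equation}
By \eqref{eq:bll} again, $I_{4j}(E)=g^{*j}(0)\le h^{*j}(0)\le\int|\widehat h|^j$.

Let $\omega(|\xi|)$ be the Fourier transform of normalized surface measure on $S^{d-1}$, so that $\widehat h(\xi)=\int\omega(|x||\xi|)h(x)\,dx$. Put $\Omega(s)=\sup_{s'\ge s}|\omega(s')|$. Because $d\ge2$, we have $\Omega(s)<1$ for $s>0$, and $\Omega(s)\le Cs^{-1/2}$. Also $|\omega'(s)|\le Cs$, and there is $s_0>0$ such that $\Omega(s)=\omega(s)$ and $-\omega'(s)\ge cs$ on $[0,s_0]$. Define
\[ \xi_0=s_0/T,\qquad \mu(\xi)=\int\Omega(|x||\xi|)g_0(x)\,dx. \]

For $|\xi|\le\xi_0$ we have $\mu(\xi)=b(\xi)^4$. Then \eqref{eq:parts}, with the nonincreasing function $\phi(t)=\Omega(t|\xi|)$, yields
\[ |\widehat h(\xi)|\le\int\Omega(|x||\xi|)h\le b(\xi)^4-cV|\xi|^2\le b(\xi)^4e^{-cV|\xi|^2}. \]

For $|\xi|>\xi_0$ the same choice of $\phi$ gives
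\[ \max(|\widehat h|,b^4)\le\mu\le\min(1-c,\,C|\xi|^{-1/2}). \]
The choice $\phi(t)=\omega(\min(t,T)|\xi|)$ gives
\[ |\widehat h-b^4|\le CV|\xi|^2+2\sigma(T)\le CV|\xi|^2. \]

Combining the two regions,
\[ D_{4j}(E)\ge\int_{|\xi|\le\xi_0}b^{4j}\big(1-e^{-cjV|\xi|^2}\big)-CjV\int_{|\xi|>\xi_0}|\xi|^2\mu^{j-1}. \]
Since $V\le C$, the first integrand is at least $cV$ where $\frac12\le j^{1/2}|\xi|\le1$. The second integral is $O((1-c)^j)$. So $D_{4j}(E)\ge cj^{-d/2}V$ for large $j$, and \eqref{eq:D8V} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}
We may assume that $E$ is not an ellipsoid and, after an affine change of variables, that $\norm f_1\le2\defe$. By Lemma~\ref{lem:K}, \eqref{eq:sign}, \eqref{eq:taylor} and \eqref{eq:christ},
\begin{equation}\label{eq:DeltaD8}
\Delta\le CD_8(E)+C\norm f_1^2\le CD_8(E).
\end{equation}
Let $n$ be the multiple of $4$ with $n\le q<n+4$. Apply Lemma~\ref{lem:convex} with $n'=n+4$ and $s=1$. For large $q$ we have $\alpha+\beta\ge\frac12$, so Proposition~\ref{prop:uniform} gives
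\[ \alpha D_n(E)+\beta D_{n+4}(E)\ge cq^{-d/2}D_8(E). \]

For $0<w\le1$, convexity gives $w^{\theta-1}\ge1+(1-\theta)(1-w)$, whence $1-\theta+\theta w-w^\theta\le(1-w)^2$. By \eqref{eq:Psi}, for $0\le x\le1$,
\begin{align*}
\Psi'(x)&\le Cn^2\int_0^xt^{n-2}(1-t)^2\,dt\\
&\le Cn^2x^{n/2}\int_0^1t^{n/2-2}(1-t)^2\,dt\le Cn^{-1}x^{n/2}.
\end{align*}
The last term of \eqref{eq:convex} equals $\int(W-W(R))f$, where $W$ is the radial function with $\widehat W=\Psi'(|b|)\sgn b$. By \eqref{eq:laplace},
\[ |W(x)-W(R)|\le y(x)\int(2+2\pi|\xi|)\Psi'(|b|)\,d\xi\le Cq^{-1-d/2}y(x). \]
Using \eqref{eq:DeltaD8} we conclude that
\[ D_q(E)\ge(c-Cq^{-1})q^{-d/2}D_8(E). \]
For large $q$ this is at least $cM(q)\defe^2$, by \eqref{eq:christ} and \eqref{eq:laplace}. \qed

\section{On dimension $d=1$}

Now $B=[-\frac12,\frac12]$ and $b(\xi)=\sin(\pi\xi)/\pi\xi$. We have $M(2)=1$, $M(4)=\frac23$ and $M(6)=\frac{11}{20}$.

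Both sides of Theorem~\ref{thm:one} are continuous under $L^1$ convergence of $\one_E$, so we assume that $E$ is a finite union of intervals. Before computing $f$ and $\Delta$ we always translate $E$ so that its smallest median is $0$. Then $f$ has integral zero on each of the half-lines $(-\infty,0)$ and $(0,\infty)$. Put
\[ \eta=|E\setminus B|=|B\setminus E|,\qquad \rho=\one_E*\tilde\one_E-\one_B*\one_B. \]
Since $|\{y\le t\}|\le4t$ for $t<1$,
\begin{equation}\label{eq:bathtub}
\int|f|\min(y,s)\ge\int_0^{\eta/2}(2\eta-4t)\,dt=\tfrac12\eta^2\qquad(\tfrac12\eta\le s\le1).
\end{equation}
In particular $\eta^2\le2\Delta$, and $\defe^2\le8\Delta$.

\subsection{Two convolution estimates}
\begin{lemma}\label{lem:rho}
We have
\[ \norm{\one_B*f}_1\le2\Delta,\quad \norm{\one_B*f}_2^2\le2\eta\Delta,\quad \norm\rho_1\le4\Delta,\quad \norm\rho_2^2\le6\eta\Delta. \]
\end{lemma}

\begin{proof}
By the choice of origin,
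\[ \one_B*f=\int f(x)\big(\one_{B+x}-\one_{B+\frac12\sgn x}\big)\,dx. \]
The function in parentheses has $L^1$ norm $2y(x)$. This proves the first bound, and $|\one_B*f|\le\eta$ gives the second.

The function $\rho$ is even and has integral zero. For $t>0$,
\[ \rho(t)=\min(t,1)-e(t),\qquad e(t)=|\{x\in E:x+t\notin E\}|. \]
Since
\[ e(t)\ge\int_{-1/2}^\infty\big(\one_E(x)-\one_E(x+t)\big)\,dx=|E\cap[-\tfrac12,t-\tfrac12]|\ge\min(t,1)-\eta, \]
we have $\rho\le\eta$. Replacing $E$ by its subset $E\cap B$ shows that $\rho\ge-2\eta$. Also $\rho(t)\ge0$ for $t\ge1$. So the last two bounds will follow if we prove $\int_0^1\max(-\rho,0)\le\Delta$, for then the positive and negative parts of $\rho$ each have integral at most $2\Delta$.

Define
\begin{align*}
e_+(t)&=|\{x\ge0: x\notin E,\ x+t\in E\}|,\\
e_-(t)&=|\{x<-t: x\in E,\ x+t\notin E\}|.
\end{align*}
For $F=E\cup(-\infty,0)$ we have $\int(\one_F(x)-\one_F(x+t))\,dx=t$, so
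\[ |\{x\in F:x+t\notin F\}|=t+e_+(t). \]
Splitting according to the sign of $x+t$ gives $e(t)\le t+e_+(t)+e_-(t)$. By reflection it now suffices to show that $\int_0^1e_+\le\int_0^\infty|f|y$.

The left side is the area of the set of pairs $(x,x')$ with $0\le x<x'<x+1$, $x\notin E$ and $x'\in E$. The sets $A=E\cap(\frac12,\infty)$ and $A'=[0,\frac12]\setminus E$ have the same measure $a$. Pairs with $x'\le\frac12$ contribute
\[ \int_{A'}\big(y(x)-|A'\cap(x,\tfrac12)|\big)\,dx=\int_{A'}y-\tfrac12a^2. \]
For $x'\in A$, the admissible $x$ have measure at most $1$, and also at most $|[0,x']\setminus E|=x'-\frac12+|A\cap(x',\infty)|$. Their measure is therefore at most $y(x')+|A\cap(x',\infty)|$, and these pairs contribute at most $\int_Ay+\frac12a^2$. Add the two contributions.
\end{proof}

\subsection{The integrals $M(p)$}
We use the elementary inequalities, valid for $0<a<a'$ and $0\le\theta\le1$,
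\begin{equation}\label{eq:means}
\log\frac{(1-\theta)a+\theta a'}{a^{1-\theta}(a')^\theta}\le\frac18\log^2\frac{a'}a\le\frac{(a'-a)^2}{8aa'}.
\end{equation}
The first is Hoeffding's lemma for a two-point distribution. The second compares the logarithmic and geometric means.

\begin{lemma}\label{lem:M}
Set $\delta_2=0.137$, $\delta_4=0.0142$, and $\delta_m=0.27/(m(m+2))$ for $m\ge6$. For even $m\ge2$ and $\theta\in[0,1]$,
\[ M(m+2\theta)\ge e^{-\delta_m}M(m)^{1-\theta}M(m+2)^\theta. \]
For even $m\ge8$, $M(m-4)\le1.004\sqrt{m/(m-4)}\,M(m)$.
\end{lemma}

\begin{proof}
Let $M_0(p)=\int_{-1}^1b^p$. By the product formula for the sine,
\[ \sqrt p\,M_0(p)=\int_{t^2<p}\exp\Big(-\sum_{k\ge1}\frac{\zeta(2k)}k\,\frac{t^{2k}}{p^{k-1}}\Big)\,dt. \]
This increases with $p$. The region $t^2<p$ is convex, and each $t^{2k}/p^{k-1}$ is jointly convex in $(t,p)$. By Pr\'ekopa's theorem $\sqrt p\,M_0(p)$ is log-concave. (Compare Borell's log-concavity theorem for normalized moments \cite{borell}.)

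For $k\ge1$ and $0\le t\le\frac12$, the function $(k+t)^{-m}+(k+1-t)^{-m}$ decreases while $\sin^m\pi t$ increases. Chebyshev's integral inequality therefore gives, for even $m$,
\[ M(m)-M_0(m)\le\frac{2\pi^{-m}}{m-1}\int_0^1\sin^m\pi t\,dt. \]
Hence $M_0(m)\ge(1-\varepsilon_m)M(m)$, where
\[ \varepsilon_2=\pi^{-2},\qquad \varepsilon_4=\tfrac38\pi^{-4}<0.00386,\qquad \varepsilon_m=\tfrac1{10}\sqrt m\,\pi^{-m}\quad(m\ge6). \]
In the last case we used $\int_0^1\sin^m\pi t\,dt\le\frac5{16}$ and $\sqrt m\,M(m)\ge2M_0(4)>1.3$. The sequence $\varepsilon_m$ decreases.

Log-concavity and \eqref{eq:means} now give the first conclusion with $\delta_m$ replaced by
\[ \tfrac1{16}\log^2(1+2/m)-\log(1-\varepsilon_m). \]
This is less than $0.0301+0.1069$ for $m=2$, less than $0.0103+0.0039$ for $m=4$, and less than $(0.25+0.02)/(m(m+2))$ for $m\ge6$. The second conclusion follows from the monotonicity of $\sqrt p\,M_0(p)$, since $(1-\varepsilon_4)^{-1}<1.004$.
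\end{proof}

\subsection{Stability for even exponents}
\begin{lemma}\label{lem:local}
For every $E$,
\begin{align*}
D_4(E)&\ge\tfrac53\Delta-25\Delta^2&&\text{if }\Delta\le\tfrac1{72},\\
D_6(E)&\ge\tfrac{27}{16}\Delta-60\Delta^2,\\
D_m(E)&\ge M(m)\big(2\Delta-\tfrac{10}3m(m-2)\Delta^2\big)&&\text{for even }m\ge8.
\end{align*}
\end{lemma}

\begin{proof}
Write $u=|\widehat{\one_E}|^2$ and $v=b^2$, so that $u-v=\widehat\rho=2b\Re\widehat f+|\widehat f|^2$. Expanding $u^2=v^2+2v(u-v)+(u-v)^2$ and using Lemma~\ref{lem:rho},
\[ D_4(E)=-4\int K_4f-2\norm{\one_B*f}_2^2-\norm\rho_2^2\ge-4\int K_4f-10\eta\Delta. \]
The function $|K_4-K_4(\frac12)|$ equals $y-y^2$ on $B$, and $y-\frac12y^2$ off $B$. Both expressions are at least $\frac5{12}y+\frac12\min(y,\frac1{12})$. By concavity it suffices to check this at $y=0,\frac1{12},\frac12$ for the first, and at $y=0,\frac1{12},1$ for the second. If $\Delta\le\frac1{72}$ then $\eta\le\frac16$, and \eqref{eq:sign} and \eqref{eq:bathtub} give
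\[ D_4(E)\ge\tfrac53\Delta+\eta^2-10\eta\Delta\ge\tfrac53\Delta-25\Delta^2. \]

Now let $m=2k\ge6$. By Lemma~\ref{lem:rho}, $|u-v|\le4\Delta$ and $|b\widehat f|\le2\Delta$. By convexity and $D_{m-4}\ge0$,
\[ \int((1-\tau)v+\tau u)^{k-2}\le M(m-4)\qquad(0\le\tau\le1). \]
Taylor's formula for $u^k$ about $v$, with integral remainder, gives
\begin{align*}
D_m(E)&\ge-m\int K_mf-k\int b^{m-2}|\widehat f|^2-\tbinom k2(4\Delta)^2M(m-4)\\
&\ge-m\int K_mf-2m(m-1)M(m-4)\Delta^2.
\end{align*}
The coefficient of $-\Delta^2$ is $60$ for $m=6$. For $m\ge8$ it is at most $\frac{10}3m(m-2)M(m)$, by Lemma~\ref{lem:M}.

It remains to bound $m|K-K(\frac12)|$ from below, where $K=K_m$. We have $K''(x)=G(x+1)+G(x-1)-2G(x)$, where $G=\one_B^{*(m-3)}$ is even and nonincreasing on $[0,\infty)$. Thus $K$ is concave on $B$. With $\kappa=-K'(\frac12)$, it follows that on $B$,
\[ 2\big(K(0)-K(\tfrac12)\big)y\le K-K(\tfrac12)\le\kappa y. \]
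Off $B$, log-concavity gives
\[ K(\tfrac12)-K\ge K(\tfrac12)\big(1-e^{-\kappa y/K(1/2)}\big)\ge K(\tfrac12)\big(1-e^{-\kappa/K(1/2)}\big)y. \]

For $m=6$, $K(x)=\frac{115}{192}-\frac58x^2+\frac14x^4$ on $B$, so $K(\frac12)=\frac{11}{24}$ and $\kappa=\frac12$. The two lower bounds for $6|K-K(\frac12)|$ are $\frac{27}{16}y$ and $\frac{11}4(1-e^{-12/11})y$. The second exceeds the first.

For $m\ge8$, Lemma~\ref{lem:K} gives $m(K-K(\frac12))\ge2M(m)y$ on $B$. It also gives $M(m)/m=\int_B(K-K(\frac12))\le\kappa/4$, so $\kappa/K(\frac12)\ge4/(m-1)$. Since $1-e^{-t}\ge t/(1+t)$, off $B$ we obtain
\[ m\big(K(\tfrac12)-K\big)\ge\frac{4(m-1)}{m+3}M(m)y\ge2M(m)y. \]
Now apply \eqref{eq:sign}.
\end{proof}

To make these bounds global we use the sliding deformation of \cite{bll}. Its use for reducing stability estimates to local ones is due to Christ \cite{christRS,christBLL}.

\begin{lemma}\label{lem:global}
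Let $\Delta_4=\frac1{150}$, and $\Delta_n=0.3/(n(n+2))$ for even $n\ge6$. For every $E$,
\[ D_4(E)\ge1.5\min(\Delta,\Delta_4),\qquad D_6(E)\ge1.28\min(\Delta,\Delta_4). \]
For even $n\ge6$ and $m\in\{n,n+2\}$,
\[ D_m(E)\ge M(m)\min(\Delta,\Delta_n). \]
\end{lemma}

\begin{proof}
When $\Delta\le\Delta_n$, these follow from Lemma~\ref{lem:local}. For the other case, multiply the centers of the component intervals of $E$ by a common factor decreasing from $1$, keeping their lengths fixed. When two intervals meet, merge them and start again. After finitely many stages $E$ becomes an interval.

For even $m$, expand $I_m(E)$ as a sum over $m$-tuples of components. Each term is the value, at a signed sum of their centers, of a convolution of indicator functions of centered intervals. That convolution is even and nonincreasing on $[0,\infty)$. So $D_m$ does not increase during the deformation.

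The intervals keep their order, so the smallest median moves continuously. Hence $\Delta$ varies continuously, and it ends at $0$. If initially $\Delta>\Delta_n$, then some intermediate set $E'$ has $\Delta(E')=\Delta_n$, and $D_m(E)\ge D_m(E')$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}
Write $q=n+2\theta$, with $n\ge4$ even and $0\le\theta<1$.

Suppose first that $\Delta\ge\Delta_n$. By Lemma~\ref{lem:global}, $I_m(E)\le(1-\lambda_n)M(m)$ for $m=n,n+2$, where $\lambda_4=0.015$ and $\lambda_n=\Delta_n$ for $n\ge6$. H\"older's inequality and Lemma~\ref{lem:M} give
\[ I_q(E)\le(1-\lambda_n)M(n)^{1-\theta}M(n+2)^\theta\le e^{\delta_n-\lambda_n}M(q). \]
Since $\lambda_n-\delta_n\ge cq^{-2}$ and $\defe\le2$, the theorem holds in this case.

Suppose now that $\Delta<\Delta_n$. Put
\[ X(p)=\frac{M(p-2)}{p-1},\qquad \bar X=X(n)^{1-\theta}X(n+2)^\theta. \]
Apply Lemma~\ref{lem:convex} with $n'=n+2$ and $s=X(n+2)/X(n)$. Direct substitution gives
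\[ \alpha=q(q-1)\bar X\,\frac{1-\theta}{nM(n-2)},\qquad \beta=q(q-1)\bar X\,\frac{\theta}{(n+2)M(n)}, \]
and
\[ 0\le\int\frac{\Psi'(|b|)}{|b|}=q(q-1)\big(\bar X-X(q)\big). \]
By Lemma~\ref{lem:M} and \eqref{eq:means},
\[ X(q)\ge e^{-\delta}\bar X,\qquad\text{where}\quad \delta=\delta_{n-2}+\tfrac18\log^2\tfrac{n+1}{n-1}. \]
Since $|b\widehat f|\le2\Delta$, \eqref{eq:convex} becomes
\begin{equation}\label{eq:final}
\frac{D_q(E)}{q(q-1)\bar X}\ge\min_{m\in\{n,n+2\}}\frac{D_m(E)}{mM(m-2)}-2(1-e^{-\delta})\Delta.
\end{equation}

If $n=4$, both denominators in the minimum equal $4$, so the minimum is at least $0.32\Delta$ by Lemma~\ref{lem:global}. On the other hand $\delta<0.17$, so $2(1-e^{-\delta})<0.313$.

If $n\ge6$, log-convexity of $M$ gives $M(m)/M(m-2)\ge M(6)/M(4)=0.825$. The minimum is then at least $0.825\Delta/(n+2)$, while
\[ 2(1-e^{-\delta})\le2\delta\le\frac{0.7}{n(n-2)}+\frac1{n^2-1}\le\frac{0.6}{n+2}. \]

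In both cases the right side of \eqref{eq:final} is at least $c\Delta/q$. Finally, $(q-1)\bar X\ge M(q-2)\ge M(q)$. Therefore $D_q(E)\ge cM(q)\Delta\ge\frac c8M(q)\defe^2$. \qed

\section{Exponents close to $2$}

As in Hirschman's derivation of the entropic uncertainty principle \cite{hirschman}, we differentiate at $q=2$. Since $|\widehat{\one_E}|\le1$ and $I_2(E)=1$, monotone convergence gives
\[ \lim_{q\downarrow2}\frac{1-I_q(E)}{q-2}=\tfrac12H(E). \]
Thus Theorem~\ref{thm:cube} follows from Proposition~\ref{prop:entropy}, which we now prove.

\subsection{The cube}
Entropy is additive for products, so it suffices to recall the known value for an interval; see \cite{sanchez}. Let $v(\xi)=\sin^2(\pi\xi)/(\pi\xi)^2$. Since $\sum_{k\in\mathbb Z}v(\xi+k)=1$,
\[ \int_\R v\log\sin^2\pi\xi\,d\xi=\int_0^1\log\sin^2\pi\xi\,d\xi=-2\log2. \]
Differentiating the classical formula
\[ \int_0^\infty t^{a-2}\sin^2t\,dt=\frac{2^{-a}\Gamma(a)\sin(\pi a/2)}{1-a} \]
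at $a=0$ gives $\int_\R v\log(\pi\xi)^2\,d\xi=2(1-\gamma-\log2)$. Subtracting, $H([0,1])=2(1-\gamma)$.

\subsection{A formula for the ball}
Let $\nu=d/2\ge1$. Let $J=J_\nu$ and $Y=Y_\nu$ be the Bessel functions, let $j_1<j_2<\cdots$ be the positive zeros of $J$, and put $N_\nu=J_\nu^2+Y_\nu^2$. All standard facts about these functions used below are in \cite{watson}. We have $b(\xi)=\varphi(2\pi R|\xi|)$, where
\[ \varphi(t)=\Gamma(\nu+1)(2/t)^\nu J(t)=\prod_k(1-t^2/j_k^2). \]
In the variable $t=2\pi R|\xi|$, the probability measure $b^2\,d\xi$ becomes $2\nu J^2\,dt/t$. Hence
\begin{equation}\label{eq:HB}
H(B)=-4\nu\int_0^\infty J^2\log|\varphi|\,\frac{dt}t.
\end{equation}

\begin{lemma}\label{lem:formula}
$H(B)=d-2\sum_k(\partial_\nu\log N_\nu)(j_k)$, where $\partial_\nu$ is taken with the argument of $N_\nu$ held fixed.
\end{lemma}

\begin{proof}
In the open first quadrant define $\log\varphi=\sum_k\log(1-t^2/j_k^2)$ with principal branches. Its boundary value on $(0,\infty)$ is $\log|\varphi|-i\pi Z$, where $Z(t)=\#\{k:j_k<t\}$. The function
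\[ F(t)=J(t)\big(J(t)+iY(t)\big)\,\frac{\log\varphi(t)}t \]
is holomorphic in the quadrant and continuous on its closure. Put $\tau=\pi\nu/2+\pi/4$, and integrate $F$ around the quarter disc of radius $L$, where $L\to\infty$ through $\tau+\pi\mathbb Z$.

On the imaginary axis $J(J+iY)$ is purely imaginary and $\log\varphi$ is real. That side contributes nothing to the real part of the integral. On the arc,
\begin{align*}
J(t)&=(2\pi t)^{-1/2}e^{-i(t-\tau)}\big(1+e^{2i(t-\tau)}+O(L^{-1})\big),\\
J(t)+iY(t)&=(2/\pi t)^{1/2}e^{i(t-\tau)}\big(1+O(L^{-1})\big).
\end{align*}
Our choice of $L$ ensures that $\Re(1+e^{2i(t-\tau)})\ge c$ there, so $\log\varphi(t)=-it+O(\log L)$. For $t=Le^{i\vartheta}$ this gives
\[ F\,dt=\pi^{-1}\big(1+e^{2i(t-\tau)}+o(1)\big)\,d\vartheta. \]
By dominated convergence the arc integral tends to $\frac12$. Consequently
\[ \int_0^L\big(J^2\log|\varphi|+\pi ZJY\big)\frac{dt}t\longrightarrow-\frac12. \]
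On the real axis $JY=(\pi t)^{-1}\sin2(t-\tau)+O(t^{-2})$. Hence $Z(L)\int_L^\infty JY\,dt/t=O(L^{-1})$, and \eqref{eq:HB} becomes
\begin{equation}\label{eq:Hsum}
H(B)=2\nu+4\pi\nu\sum_k\int_{j_k}^\infty JY\,\frac{dt}t.
\end{equation}

Let $\dot Y=\partial_\nu Y_\nu$ and $U=t(J\dot Y'-J'\dot Y)$. Differentiating Bessel's equation in $\nu$ gives $U'=2\nu JY/t$. As $t\to\infty$,
\[ \dot Y=-\tfrac\pi2J+O(t^{-3/2}),\qquad \dot Y'=-\tfrac\pi2J'+O(t^{-3/2}), \]
so $U\to0$. At a zero of $J$, the Wronskian identity $JY'-J'Y=2/(\pi t)$ gives
\[ U=\frac{2\dot Y}{\pi Y}=\frac1\pi\,\partial_\nu\log N_\nu. \]
Thus $2\nu\int_{j_k}^\infty JY\,dt/t=-\pi^{-1}(\partial_\nu\log N_\nu)(j_k)$. Insert this into \eqref{eq:Hsum}.
\end{proof}

\subsection{Estimation of the sum}
\begin{lemma}\label{lem:nicholson}
For $t>\nu>0$, $\partial_\nu\log N_\nu(t)\le\nu/(t^2-\nu^2)$.
\end{lemma}

\begin{proof}
Let $\mathsf K_0(x)=\frac12\int_\R e^{-x\cosh w}\,dw$ be the Macdonald function. Nicholson's formula \cite[\S13.73]{watson} is
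\[ N_\nu(t)=\frac8{\pi^2}\int_0^\infty\mathsf K_0(2t\sinh s)\cosh(2\nu s)\,ds. \]
So $\partial_\nu\log N_\nu(t)$ is the mean of the increasing function $2s\tanh(2\nu s)$ with respect to the weight $\mathsf K_0(2t\sinh s)\cosh(2\nu s)$.

The function $\psi(x)=\log\mathsf K_0(e^x)$ is decreasing, and it is concave by Pr\'ekopa's theorem. The logarithmic derivative of $\mathsf K_0(2t\sinh s)/\mathsf K_0(2ts)$ in $s$ is therefore
\[ \psi'\big(\log(2t\sinh s)\big)\coth s-\psi'\big(\log(2ts)\big)s^{-1}\le0. \]
By Chebyshev's integral inequality, the mean does not decrease when the weight is replaced by $\mathsf K_0(2ts)\cosh(2\nu s)$. The new weight has integral $\frac\pi4(t^2-\nu^2)^{-1/2}$. The new mean is the logarithmic derivative of this integral in $\nu$, namely $\nu/(t^2-\nu^2)$.
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition~\ref{prop:entropy}]
For $\mu\ge\nu$ put $r_\mu=J_{\mu+1}(\nu)/J_\mu(\nu)$. We have $j_1>\nu$ and the expansion
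\[ \frac{J_{\nu+1}(x)}{J_\nu(x)}=\sum_k\frac{2x}{j_k^2-x^2}. \]
Lemmas~\ref{lem:formula} and~\ref{lem:nicholson} therefore give $H(B)\ge d-r_\nu$.

The same expansion, at order $\mu$, shows that $J_{\mu+1}(x)/J_\mu(x)$ is positive and increasing on $(0,\mu]$. At $x=\mu$ it is less than $1$, because $J_\mu(\mu)-J_{\mu+1}(\mu)=J_\mu'(\mu)>0$. Thus $0<r_\mu<1$.

The three-term recurrence reads $\nu/r_\mu=2(\mu+1)-\nu r_{\mu+1}$. It gives first $r_{\nu+1}<\nu/(\nu+4)$, and then
\[ \frac\nu{r_\nu}>2\nu+2-\frac{\nu^2}{\nu+4}\ge\frac{19}5\qquad(\nu\ge1). \]
Hence $r_\nu<\frac5{38}d$, and $H(B)>\frac{33}{38}d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{beckner} W.~Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. (2) 102 (1975), 159--182.

\bibitem{borell} C.~Borell, \emph{Complements of Lyapunov's inequality}, Math. Ann. 205 (1973), 323--331.

\bibitem{bll} H.~J.~Brascamp, E.~H.~Lieb, and J.~M.~Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. 17 (1974), 227--237.

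\bibitem{burchard} A.~Burchard, \emph{Cases of equality in the Riesz rearrangement inequality}, Ann. of Math. (2) 143 (1996), 499--527.

\bibitem{christ} M.~Christ, \emph{On an extremization problem concerning Fourier coefficients}, arXiv:1506.00153, revision of March 2017.

\bibitem{christRS} M.~Christ, \emph{A sharpened Riesz-Sobolev inequality}, arXiv:1706.02007.

\bibitem{christBLL} M.~Christ, \emph{Equality in Brascamp-Lieb-Luttinger inequalities}, arXiv:1706.02778.

\bibitem{hirschman} I.~I.~Hirschman, Jr., \emph{A note on entropy}, Amer. J. Math. 79 (1957), 152--156.

\bibitem{lieb} E.~H.~Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. 102 (1990), 179--208.

\bibitem{maldague} D.~Maldague, \emph{A constrained optimization problem for the Fourier transform: Quantitative analysis}, arXiv:1802.01748.

\bibitem{prekopa} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

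\bibitem{sanchez} J.~S\'anchez-Ruiz, \emph{Position-momentum entropic uncertainty relation and complementarity in single-slit and double-slit experiments}, Phys. Rev. A 57 (1998), 1519--1525.

\bibitem{tangxu} H.~Tang and Z.~Xu, \emph{Sharp Fourier extension inequalities on $\mathbb S^2$ for all $q>4$}, arXiv:2611.20898.

\bibitem{watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
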